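\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sums of triangular numbers]
{Sums of triangular numbers\\ from the two squares theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Rosengren's formulas for the number
of ways to write an integer as a sum of $4m^2/d$ or $4m(m+1)/d$
triangular numbers. These contain the formulas conjectured by Kac and
Wakimoto and proved by Milne and Zagier, as well as a family due to Getz
and Mahlburg. We use only the two squares theorem, a telescoping sum, and
the formulas of Vandermonde and Cauchy--Binet.
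\end{abstract}

\maketitle

\section{Introduction}

Let $\triangle_k(n)$ be the number of ordered $k$-tuples of triangular
numbers $0,1,3,6,\dots$ with sum $n$. For $k=2$, $4$ and $8$, it is given
by the classical divisor sums
\begin{subequations}
\begin{align}
\label{t2}\triangle_2(n)&=\sum_{k\mid 4n+1}(-1)^{(k-1)/2},\\
\label{t4}\triangle_4(n)&=\sum_{k\mid 2n+1}k,\\
\label{t8}\triangle_8(n)&=\sum_{kl=n+1,\ l\text{ odd}}k^3.
\end{align}
\end{subequations}
The first of these is a version of the two squares theorem
\cite[Theorem 278]{hw}, which says that for $n\geq 1$,
\begin{equation}\label{s2}
|\{(u,v)\in\Z^2;\ u^2+v^2=n\}|
=4\sum_{k\mid n,\ k\text{ odd}}(-1)^{(k-1)/2}.
\end{equation}

Kac and Wakimoto \cite{kw} were led by affine superalgebras to conjecture
extensions of \eqref{t4} and \eqref{t8} to $4m^2$ and $4m(m+1)$
triangles. Milne \cite{m} proved them by evaluating Hankel determinants
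through continued fractions for elliptic functions; see also \cite{ck}.
Zagier \cite{z} gave one proof with elliptic functions and one with
modular forms, and Matsusaka and Suzuki \cite{ms} have given one with
indefinite theta functions. For $m=2$, there is an elementary proof by
Huard and Williams \cite{hwi}.

Getz and Mahlburg \cite{gm} deduced from Zagier's work a formula for $2m$
triangles. Rosengren \cite[Theorem 4.1]{r} then placed all these results
in two families, for $4m^2/d$ triangles when $d\mid 2m$, and for
$4m(m+1)/d$ triangles when $d\mid 2m$ or $d\mid 2m+2$. His proof, the
only earlier one that we know of for general $d$, derives two elliptic
pfaffian evaluations from the Frobenius determinant, expands them by
Ramanujan's ${}_1\psi_1$ summation, and lets the variables tend to roots
of unity. The terms that survive the limit are found by minimizing orders
of vanishing, case by case.

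We will prove Rosengren's theorem without any of these steps. Two facts
make this possible. The first is that the sums in the theorem factor over
residue classes. For instance, the identity
$$\triangle_6(n)=\frac12
\sum_{\substack{k_1l_1+k_2l_2=4n+3\\ k_1,\,l_1,\,l_2\text{ odd positive}\\
k_2>0,\ k_2\equiv 2\ (4)}}(-1)^{(k_1-1)/2}k_2$$
from \cite{r} results from multiplying the generating functions for
\eqref{t2} and \eqref{t4}. In general, each factor is a sum over finite
subsets of a single coset $\alpha+\Z$, weighted by the function
$w(a)=1/(q^{-a}-q^a)$.

The second fact is that a convolution of restrictions of $w$ to
non-integral cosets is a polynomial multiple of $w$. Since $w$ is odd,
each convolution with its restriction to $\frac12+\Z$ raises the degree
of the polynomial by one and makes one more moment vanish. This turns
every factor into a triangular determinant. The product of the factors is
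a constant times a power of one Lambert series, and \eqref{s2} is needed
only to identify that series.

The idea of passing from two squares to four by multiplying Lambert
series goes back to Jacobi and Ramanujan \cite{ra}, see
\cite[Chapter XX]{hw}, and the use of determinants of moments for these
problems is due to Milne \cite{m}. Further precedents are recorded in
Remarks \ref{r1} and \ref{r2}.

Section \ref{ps} contains the convolution lemma. In Section \ref{ssc} we
use it to prove the Kac--Wakimoto formulas. The general theorem is stated
in Section \ref{sg} and proved in Section \ref{sp}.

\section{Preliminaries}\label{ps}

\subsection{Notation}
Fix $0<q<1$ and put $\triangle(q)=\sum_{n\geq0}q^{n(n+1)/2}$, so that
$\triangle(q)^k=\sum_{n\geq 0}\triangle_k(n)q^n$. For real $a$, let
$$s(a)=q^{-a}-q^a,\qquad w(a)=\frac1{s(a)}\quad(a\neq0).$$
Both functions are odd, and
\begin{equation}\label{geo}
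w(a)=\sum_{l\text{ odd positive}}q^{al},\qquad a>0.
\end{equation}
For $\alpha\in\R\setminus\Z$, let $w_\alpha$ be the restriction of $w$ to
$\alpha+\Z$, and put
$$\mu(\alpha)=\sum_{a\in\alpha+\Z}w(a),\qquad \kappa=\mu(1/4).$$
Then $\mu$ is odd and has period $1$. By \eqref{geo},
$$\kappa=\sum_{k\text{ odd positive}}(-1)^{(k-1)/2}w(k/4)
=\sum_{y\text{ odd positive}}q^{y/4}\sum_{k\mid y}(-1)^{(k-1)/2}.$$
Now $u^2+v^2$ is twice an odd number exactly when $u$ and $v$ are odd.
Hence \eqref{s2}, with $n=2y$, gives
\begin{equation}\label{kappa}
\kappa=\sum_{u,v\text{ odd positive}}q^{(u^2+v^2)/8}
=q^{1/4}\triangle(q)^2.
\end{equation}

\subsection{Determinants}
For a finite set $A=\{a_1<\dots<a_n\}$ of real numbers, we write
$$V(A)=\prod_{1\leq k<l\leq n}(a_l-a_k)
=\det_{1\leq j,k\leq n}(a_k^{j-1}),\qquad G_n=\prod_{j=0}^{n-1}j!.$$
Empty products and determinants equal $1$.

Let $X\subseteq\R$ be countable, and let $\varphi_j$ and $f_j$ be
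functions on $X$, indexed by a set $J$ of $r$ integers. The Cauchy--Binet
formula reads
\begin{equation}\label{cb}
\sum_{\substack{a_1<\dots<a_r\\ a_k\in X}}
\det\big(\varphi_i(a_k)\big)\det\big(f_j(a_k)\big)
=\det_{i,j\in J}\Big(\sum_{a\in X}\varphi_i(a)f_j(a)\Big).
\end{equation}
It holds whenever the sums on the right converge absolutely.

\subsection{Convolutions}
We consider functions $f$, each defined on a coset of $\Z$ in $\R$, for
which all the moments
$$M_i(f)=\frac1{i!}\sum_a a^if(a),\qquad i\geq 0,$$
converge absolutely. If $f$ and $g$ are such functions, then so is
$$(f*g)(c)=\sum_{a+b=c}f(a)g(b),$$
which is defined on the sum of the two cosets. By the binomial theorem,
\begin{equation}\label{leib}
M_i(f*g)=\sum_{j=0}^iM_j(f)M_{i-j}(g).
\end{equation}

We say that $f$ has \emph{type} $j$ if $s(a)f(a)$ agrees, on the whole
coset, with a polynomial whose leading term is $a^j/j!$. Thus $w_\alpha$
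has type $0$. The coset is allowed to be $\Z$, in which case the
definition does not restrict $f(0)$.

\begin{lemma}\label{conv}
If $f$ has type $j$ and $\beta\notin\Z$, then $f*w_\beta$ has type $j+1$.
\end{lemma}

\begin{proof}
Write $sf=P$ and take $0<\beta<1$. For all real $a$ and $b$,
$$s(a+b)=q^{|b|}s(a)+q^{|a|}s(b)+\frac{\sgn a+\sgn b}{2}\,s(a)s(b),$$
where $\sgn 0=0$. By symmetry it is enough to check this for $a,b>0$, for
$a>0>b$ and for $a=0$, which is done by expanding. Multiply by
$f(a)w_\beta(b)$ and sum over $a+b=c$. This gives
\begin{equation}\label{three}
s(c)(f*w_\beta)(c)
=\sum_bq^{|b|}w_\beta(b)P(c-b)+\sum_aq^{|a|}f(a)+T(c),
\end{equation}
where $T(c)$ is the finite sum
$$T(c)=\sum_a\frac{\sgn a+\sgn(c-a)}2\,P(a).$$
The first sum in \eqref{three} is a polynomial in $c$ of degree at most
$j$, and the second is constant. The only $b\in\beta+\Z$ with
$\sgn b\neq\sgn(b-1)$ is $b=\beta$, so
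$$T(c)-T(c-1)=P(c-\beta).$$
Summing this relation, we see that $T$ agrees on its coset with a
polynomial whose leading term is $c^{j+1}/(j+1)!$.
\end{proof}

Put $h=w_{1/2}$. This function is odd, so $M_0(h)=0$. If
$2\alpha\notin\Z$, Lemma \ref{conv} shows that
$(w_\alpha*w_{1/2-\alpha})(a)=(a+\gamma)h(a)$ for some constant $\gamma$.
Summing over $a$ gives $\mu(\alpha)\mu(\frac12-\alpha)=M_1(h)$. The
choice $\alpha=1/4$ identifies the right-hand side, so
\begin{equation}\label{refl}
\mu(\alpha)\mu(\tfrac12-\alpha)=M_1(h)=\kappa^2,\qquad 2\alpha\notin\Z.
\end{equation}
Write $h^{*j}$ for the $j$-fold convolution of $h$. From \eqref{leib} and
induction on $j$, we obtain
\begin{equation}\label{tri}
M_i(f*h^{*j})=
\begin{cases}0,&i<j,\\ \kappa^{2j}M_0(f),&i=j.\end{cases}
\end{equation}
This applies to $h^{*j}$ itself, with $M_0(f)=1$, by taking for $f$ the
indicator function of $\{0\}$ on $\Z$.

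\begin{remark}\label{r1}
The case $f=w_\alpha$ of Lemma \ref{conv} is a form of
Venkatachaliengar's multiplicative identity \cite{v}, which extends a
trigonometric identity of Ramanujan \cite{ra}. Up to normalization, $h$
is the sequence of Fourier coefficients of Jacobi's function
$\operatorname{sn}$. Thus $h^{*j}$ corresponds to $\operatorname{sn}^j$,
whose Fourier series is also known, see \cite{ki}. None of this is used
below.
\end{remark}

\section{The special case $d=1$}\label{ssc}

Call a set $A\subseteq\R$ \emph{symmetric} if $A=-A$. For $n\geq0$, let
$$K_n=\sum_A V(A)\prod_{a\in A,\ a>0}w(a),$$
where $A$ runs over the symmetric $n$-element subsets of
$\frac{n-1}2+\Z$.

\begin{lemma}\label{lk}
We have $K_n=G_n\,\kappa^{\lfloor n^2/2\rfloor}$.
\end{lemma}

\begin{proof}
Write $n=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$, and let
$$J=\{1+\varepsilon,\,3+\varepsilon,\,\dots,\,2r-1+\varepsilon\}.$$
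The set $A$ is determined by its positive elements $a_1<\dots<a_r$, and
it contains $0$ exactly when $\varepsilon=1$. Therefore
\begin{equation}\label{vs}
V(A)=\prod_{k=1}^r2a_k^{1+2\varepsilon}\prod_{k<l}(a_l^2-a_k^2)^2
=\det(2a_k^i)\det(a_k^{j-1}),
\end{equation}
where $i$ and $j$ run over $J$.

For $j\in J$, the function $h^{*j}$ is defined on $\frac{n-1}2+\Z$. It
has the parity of $j$, and it has type $j-1$ by Lemma \ref{conv}. So the
polynomial $s\,h^{*j}$ is $a^{j-1}/(j-1)!$ plus a combination of the
powers $a^{i-1}$ with $i\in J$, $i<j$. Row operations give
$$\det\big(h^{*j}(a_k)\big)
=\det\Big(\frac{a_k^{j-1}}{(j-1)!}\Big)\prod_{k=1}^rw(a_k).$$

Apply \eqref{cb} on the positive half of $\frac{n-1}2+\Z$, with
$\varphi_i(a)=2a^i/i!$ and $f_j=h^{*j}$. Since
$\prod_{j\in J}j!\,(j-1)!=G_n$, the left-hand side is $K_n/G_n$. The
function $a^ih^{*j}(a)$ is even and has no contribution from $a=0$, so
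the entries on the right are $M_i(h^{*j})$. By \eqref{tri}, this matrix
is triangular with diagonal entries $\kappa^{2j}$. Finally,
$\sum_{j\in J}2j=2r(r+\varepsilon)=\lfloor n^2/2\rfloor$.
\end{proof}

Take $n=2m$ and $a_i=k_i/2$, or $n=2m+1$ and $a_i=k_i$. Using
\eqref{geo}, \eqref{kappa} and \eqref{vs} to compare coefficients, we
arrive at the two formulas of Kac and Wakimoto,
\begin{align*}
\triangle_{4m^2}(y)&=\frac1{4^{m(m-1)}\,m!\,G_{2m}}
\sum_{\substack{\sum k_il_i=2y+m^2\\ k_i,\,l_i\text{ odd positive}}}
\prod_ik_i\prod_{i<j}(k_j^2-k_i^2)^2,\\
\triangle_{4m(m+1)}(y)&=\frac{2^m}{m!\,G_{2m+1}}
\sum_{\substack{\sum k_il_i=y+m(m+1)/2\\
k_i>0,\ l_i\text{ odd positive}}}
\prod_ik_i^3\prod_{i<j}(k_j^2-k_i^2)^2.
\end{align*}

\section{The general case}\label{sg}

As in \cite{r}, the notation
$(k_1,\dots,k_m)\simeq(k_1',\dots,k_m')\ (D)$ means that the two tuples
become congruent modulo $D$ after permuting the entries of one of them
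and changing some of their signs. We write $k\bmod D$ for the least
non-negative residue, and set $\triangle_k(y)=0$ for $y\notin\Z$. In the
next statement, all $k_i$ and $l_i$ are positive integers and
$1\leq i,j\leq m$.

\begin{theorem}[Rosengren]\label{mt}
Let $d\geq1$ and $m,x\geq0$ be integers. If $d\mid 2m$, then
\begin{multline}\label{mt1}
\sum_{\substack{k_1l_1+\dots+k_ml_m=m^2+x\\ k_i,\,l_i\ \mathrm{odd}\\
(k_1,\dots,k_m)\simeq(1,3,\dots,2m-1)\ (2d)}}
(-1)^{|\{i;\ (k_i\bmod 2d)>d\}|}\prod_{k_i\equiv d\,(2d)}k_i\\
\times\prod_{\substack{i<j\\k_i\equiv k_j\,(2d)}}
\Big(\frac{k_j-k_i}2\Big)^2
\prod_{\substack{i<j\\k_i\equiv-k_j\,(2d)}}
\Big(\frac{k_j+k_i}2\Big)^2\\
=(-1)^{\binom d2\binom{2m/d}2}d^{(2m-d)m/d}\,m!
\prod_{l=1}^{(2m-d)/d}l!^d\ \triangle_{4m^2/d}\Big(\frac x{2d}\Big).
\end{multline}
If $d\mid 2m$ or $d\mid 2m+2$, then
\begin{multline}\label{mt2}
\sum_{\substack{k_1l_1+\dots+k_ml_m=\frac12m(m+1)+x\\ l_i\ \mathrm{odd}\\
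(k_1,\dots,k_m)\simeq(1,2,\dots,m)\ (d)}}
(-1)^{|\{i;\ (k_i\bmod d)>d/2\}|}\prod_{k_i\equiv0\,(d)}2k_i^3\\
\times\prod_{k_i\equiv d/2\,(d)}2k_i
\prod_{\substack{i<j\\k_i\equiv k_j\,(d)}}(k_j-k_i)^2
\prod_{\substack{i<j\\k_i\equiv-k_j\,(d)}}(k_j+k_i)^2\\
=C\,d^{(2m+2-d)m/d}\,m!\ \triangle_{4m(m+1)/d}\Big(\frac xd\Big),
\end{multline}
where
$$C=(-1)^{\binom{d-1}2\binom n2}\prod_{l=1}^{n-1}l!^d\times
\begin{cases}
n!,&2m=nd,\\
1/(n-1)!,&2m+2=nd.
\end{cases}$$
\end{theorem}

For $d=1$ these are the formulas of Section \ref{ssc}. The case $d=2m$ of
\eqref{mt1} is the formula of Getz and Mahlburg \cite{gm}.

\section{Proof of Theorem \ref{mt}}\label{sp}

The sums $K_n$ will account for the two symmetric cosets $\Z$ and
$\frac12+\Z$. For the other cosets we need
$$H_n(\alpha)=\sum_{A\subseteq\alpha+\Z,\ |A|=n}V(A)^2\prod_{a\in A}w(a),
\qquad 0<\alpha<\tfrac12.$$

\begin{lemma}\label{lh}
For $n\geq 0$,
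$$H_n(\alpha)=(-1)^{\lfloor n/2\rfloor}G_n^2\,\kappa^{n^2}\times
\begin{cases}1,&n\text{ even},\\ \mu(\alpha)/\kappa,&n\text{ odd}.
\end{cases}$$
\end{lemma}

\begin{proof}
Apply \eqref{cb} on $\alpha+\Z$, with $\varphi_i(a)=a^i/i!$ and
$f_j=w_{\alpha-j/2}*h^{*j}$ for $0\leq i,j<n$. By Lemma \ref{conv}, $f_j$
has type $j$, so row operations reduce the left-hand side to
$H_n(\alpha)/G_n^2$. By \eqref{tri}, the matrix $(M_i(f_j))$ on the right
is triangular, and its determinant is
$$\kappa^{n(n-1)}\prod_{j=0}^{n-1}\mu(\alpha-j/2).$$
The factors alternate between $\mu(\alpha)$ and $-\mu(\frac12-\alpha)$.
By \eqref{refl}, two consecutive factors have product $-\kappa^2$.
\end{proof}

\begin{remark}\label{r2}
The sums $K_n$ are Hankel determinants evaluated by Milne \cite{m}.
Likewise, $H_n(\alpha)$ is a Hankel determinant that can be viewed as a
confluent Frobenius determinant. Such determinants, and their relation to
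the Stieltjes--Carlitz polynomials, are studied by means of the Toda
chain in \cite{zh}. We therefore do not claim the evaluations in Lemmas
\ref{lk} and \ref{lh} as new identities.
\end{remark}

\textbf{Proof of \eqref{mt1} and \eqref{mt2}.}
All cases are treated together. Put
$$(N,D,\delta)=\begin{cases}
(2m,\,2d,\,0)&\text{for \eqref{mt1}},\\
(2m+1,\,d,\,1)&\text{for \eqref{mt2} with }d\mid 2m,\\
(2m+1,\,d,\,-1)&\text{for \eqref{mt2} with }d\mid 2m+2.
\end{cases}$$
Then $N=2m+\delta^2$, and $N=nd+\delta$ for an integer $n\geq 0$ with
$nd$ even. Let $E=(N^2-\delta^2)/(2d)$, so that $2E$ is the number of
triangles, $4m^2/d$ or $4m(m+1)/d$. In the variables $a_i=k_i/D$, the
equation under the summation sign is $\sum_i a_il_i=E/4+x/D$. Denote the
left-hand side of the identity by $L(x)$. We will compute
$$S=\sum_{x\in\Z}L(x)\,q^{E/4+x/D}.$$
By \eqref{geo}, summing over the $l_i$ produces the factor
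$\prod_iw(a_i)$. Since $w$ decays exponentially, all rearrangements below
are justified by absolute convergence.

We first rewrite the range of summation. Terms with two equal $k_i$
vanish. To each other tuple we attach the symmetric $N$-element set $A$
consisting of $\pm a_1,\dots,\pm a_m$ and, if $N$ is odd, of $0$. This
correspondence is $m!$ to one. The tuple $(1,3,\dots,2m-1)$ or
$(1,2,\dots,m)$ gives the progression
$$R=\Big\{\frac{1-N}{2d},\,\frac{3-N}{2d},\,\dots,\,\frac{N-1}{2d}\Big\}.$$
For $0\leq\alpha<1$, let $A_\alpha=A\cap(\alpha+\Z)$ and
$n_\alpha=|R\cap(\alpha+\Z)|$. The number of $i$ with
$a_i\equiv\pm\alpha\pmod 1$ is $|A_\alpha|$ if $2\alpha\notin\Z$. It is
$\lfloor|A_\alpha|/2\rfloor$ otherwise, and then
$|A_\alpha|\equiv n_\alpha\pmod 2$. Hence the condition $\simeq$ says
that $A$ runs over all symmetric sets with
$$|A_\alpha|=n_\alpha,\qquad 0\leq\alpha<1.$$

Next we rewrite the summand. Apart from its sign, it is
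\begin{equation}\label{weight}
\prod_{\substack{a,b\in A,\ a<b\\ b-a\in\Z}}d(b-a)
=\prod_\alpha d^{\binom{n_\alpha}2}V(A_\alpha).
\end{equation}
Indeed, the pairs $\pm\{a_i,a_j\}$ and $\pm\{a_i,-a_j\}$ give the two
products over $i<j$. The pair $\{a_i,-a_i\}$ occurs when $2a_i\in\Z$, and
gives $k_i$ in \eqref{mt1} and $2k_i$ in \eqref{mt2}. In \eqref{mt2}, the
pairs $\pm\{0,a_i\}$ give a further $k_i^2$ when $d\mid k_i$.

The sign counts the $a_i$ whose fractional part exceeds $\frac12$. Their
negatives are exactly the negative elements of the sets $A_\alpha$ with
$0<\alpha<\frac12$. As $-w(a_i)=w(-a_i)$, the sign combines with
$\prod_iw(a_i)$ to give
\begin{equation}\label{sign}
\prod_{a\in A_0\cup A_{1/2},\ a>0}w(a)
\prod_{0<\alpha<1/2}\ \prod_{a\in A_\alpha}w(a).
\end{equation}

The sets $A_\alpha$ with $0\leq\alpha\leq\frac12$ can be chosen
independently, with $A_0$ and $A_{1/2}$ symmetric, and they determine the
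rest through $A_{1-\alpha}=-A_\alpha$. Moreover, $n_{1/2}$ is even, while
$n_0$ is odd for odd $N$ and zero for even $N$. Multiplying
\eqref{weight} by \eqref{sign} and summing, we thus find
\begin{equation}\label{fact}
S=m!\,d^{\sum_\alpha\binom{n_\alpha}2}\,K_{n_0}K_{n_{1/2}}
\prod_{0<\alpha<1/2}H_{n_\alpha}(\alpha),
\end{equation}
where the factors with $n_\alpha=0$ equal $1$.

It remains to insert Lemmas \ref{lk} and \ref{lh}. Modulo $1$, the
$nd+\delta$ elements of $R$ run cyclically through the $d$ numbers in
$$\Omega=\begin{cases}
\big\{\frac1{2d},\frac3{2d},\dots,\frac{2d-1}{2d}\big\},&N\text{ even},\\[2pt]
\big\{0,\frac1d,\dots,\frac{d-1}d\big\},&N\text{ odd}.
\end{cases}$$
So $n_\alpha=n$ on $\Omega$, except that for $\delta\neq0$ exactly one
class has $n+\delta$ elements. Since $R=-R$, that class is $0$ or
$\frac12$. In particular, $n_\alpha=n$ on
$\Omega_+=\Omega\cap(0,\frac12)$, and
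$$\sum_\alpha n_\alpha^2=dn^2+2n\delta+\delta^2=2E+\delta^2,\qquad
\sum_\alpha\binom{n_\alpha}2=E-m.$$

If $n$ is odd, then $d$ is even, and $\alpha\mapsto\frac12-\alpha$
permutes $\Omega_+$. The factors $\mu(\alpha)/\kappa$ from Lemma \ref{lh}
then cancel in pairs by \eqref{refl}, and the possible fixed point
$\alpha=\frac14$ contributes $1$. For either parity of $n$, the remaining
power of $\kappa$ in \eqref{fact} has exponent
$$\Big\lfloor\frac{n_0^2}2\Big\rfloor+\frac{n_{1/2}^2}2+|\Omega_+|\,n^2
=\frac12\Big(\sum_\alpha n_\alpha^2-\delta^2\Big)=E,$$
and the factorials multiply to
$\prod_{\alpha\in\Omega}G_{n_\alpha}=G_n^{d-1}G_{n+\delta}$. By
\eqref{kappa}, $\kappa^E=q^{E/4}\triangle(q)^{2E}$. Comparing
coefficients in \eqref{fact} therefore gives
\begin{equation}\label{final}
L(x)=(-1)^{|\Omega_+|\lfloor n/2\rfloor}\,m!\,d^{E-m}\,
G_n^{d-1}G_{n+\delta}\,\triangle_{2E}(x/D).
\end{equation}

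Here $|\Omega_+|$ equals $\lfloor d/2\rfloor$ in the case of \eqref{mt1}
and $\lfloor(d-1)/2\rfloor$ in the case of \eqref{mt2}. Since
$\lfloor t/2\rfloor\equiv\binom t2\pmod2$ for all integers $t\geq 0$, the
sign is the stated one. The exponent $E-m$ equals $(2m-d)m/d$ and
$(2m+2-d)m/d$, respectively. Finally, $G_{n+1}=n!\,G_n$ and
$G_{n-1}=G_n/(n-1)!$. Thus \eqref{final} is \eqref{mt1} for $\delta=0$
and \eqref{mt2} for $\delta=\pm1$. \qed

\begin{thebibliography}{99}

\bibitem{ck} H.~H.~Chan and C.~Krattenthaler, \emph{Recent progress in
the study of representations of integers as sums of squares}, Bull.\
London Math.\ Soc.\ 37 (2005), 818--826.

\bibitem{gm} J.~Getz and K.~Mahlburg, \emph{Partition identities and a
theorem of Zagier}, J.\ Combin.\ Theory Ser.\ A 100 (2002), 27--43.

\bibitem{hw} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the
Theory of Numbers}, 5th ed., Oxford University Press, 1979.

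\bibitem{hwi} J.~G.~Huard and K.~S.~Williams, \emph{Sums of sixteen and
twenty-four triangular numbers}, Rocky Mountain J.\ Math.\ 35 (2005),
no.~3.

\bibitem{kw} V.~G.~Kac and M.~Wakimoto, \emph{Integrable highest weight
modules over affine superalgebras and number theory}, Lie Theory and
Geometry, Progr.\ Math.\ 123, Birkh\"auser, 1994, 415--456.

\bibitem{ki} A.~Kiper, \emph{Fourier series coefficients for powers of
the Jacobian elliptic functions}, Math.\ Comp.\ 43 (1984), 247--259.

\bibitem{ms} T.~Matsusaka and M.~Suzuki, \emph{Indefinite theta functions
arising from affine Lie superalgebras and sums of triangular numbers},
arXiv:2506.04722.

\bibitem{m} S.~C.~Milne, \emph{Infinite families of exact sums of squares
formulas, Jacobi elliptic functions, continued fractions, and Schur
functions}, Ramanujan J.\ 6 (2002), 7--149.

\bibitem{ra} S.~Ramanujan, \emph{On certain arithmetical functions},
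Trans.\ Cambridge Philos.\ Soc.\ 22 (1916), 159--184.

\bibitem{r} H.~Rosengren, \emph{Sums of triangular numbers from the
Frobenius determinant}, Adv.\ Math.\ 208 (2007), 935--949;
arXiv:math/0504272.

\bibitem{v} K.~Venkatachaliengar, \emph{Development of Elliptic Functions
According to Ramanujan}, edited and revised by S.~Cooper, World
Scientific, 2012.

\bibitem{z} D.~Zagier, \emph{A proof of the Kac--Wakimoto affine
denominator formula for the strange series}, Math.\ Res.\ Lett.\ 7
(2000), 597--604.

\bibitem{zh} A.~Zhedanov, \emph{Elliptic solutions of the Toda chain and
a generalization of the Stieltjes--Carlitz polynomials}, arXiv:0712.0058.

\end{thebibliography}

\end{document}
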